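\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Si}{\Sigma}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\BM}{\mathrm{BM}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Cohomology of Spaces of Full Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
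A holomorphic map from a compact Riemann surface to $\bP^n$ is full if its image lies in no hyperplane. We determine the integral cohomology groups of the space of based full maps $\bP^1\to\bP^n$ of degree $d$, and of the space of full maps up to projective equivalence, for all $n$ and $d$. We give closed formulas for their mod $p$ Poincar\'e polynomials. For an arbitrary Riemann surface of genus $g\leq n$, we compute all rational Betti numbers of the space of full maps up to projective equivalence, that is, of the variety of base-point-free linear series $g^n_d$. They depend only on $g$, $n$ and $d$. None of these results is restricted to a stable range.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Si$ be a compact connected Riemann surface of genus $g$ with a base point $\infty$, and let $\Hol^n_d(\Si)$ be the space of holomorphic maps $f:\Si\to\bP^n$ of degree $d$ such that $f(\infty)=[1:0:\cdots:0]$. In \cite{Se}, Segal proved that $\Hol^n_d(\Si)$ has the homology of the corresponding space of continuous maps in a range of degrees which grows with $d$. When $g=0$ the homology is known in all degrees: Cohen, Cohen, Mann and Milgram \cite{CCMM} showed that $\Hol^n_d(\bP^1)$ is stably the wedge of the first $d$ Snaith summands of $\Omega^2S^{2n+1}$. When $g>0$, the homology outside the stable range involves the special divisors of $\Si$. Kallel and Milgram \cite{KM} constructed a spectral sequence for it, and obtained explicit answers for elliptic and hyperelliptic curves.

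The map $f$ is called \emph{full}, or nondegenerate, if its image lies in no hyperplane. Full maps are the curves of classical projective geometry, and they are the data from which harmonic $2$-spheres in $\bP^n$ are constructed \cite{EW}. They form an open subset
$$
F^n_d(\Si)\subset \Hol^n_d(\Si).
$$
The group $PGL(n+1,\bC)$ acts freely on the space of all full maps of degree $d$, based or not. The quotient
$$
B^n_d(\Si)
$$
is the variety of base-point-free linear series of dimension $n$ and degree $d$ on $\Si$.

In \cite{Cr}, Crawford studied $F^n_d(\bP^1)$. He showed that it approximates $\Hol^n_d(\bP^1)$ in a range growing with $d-n$, and analyzed its homology when $n=2$. In higher genus, the stable cohomology of spaces of maps and of linear series has been studied by Banerjee \cite{Ba} and Aumonier \cite{Au}. To our knowledge, the cohomology of $F^n_d(\Si)$ and $B^n_d(\Si)$ outside the stable range has not been determined for general $n$, even when $g=0$.

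In this paper, we compute
\begin{eqnarray*}
&& H^*(F^n_d(\bP^1);\bZ),\quad H^*(B^n_d(\bP^1);\bZ)\qquad\textup{for all $n$ and $d$},\\
&& H^*(B^n_d(\Si);\bQ)\qquad\textup{for all $\Si$ of genus $g\leq n$ and all $d$},
\end{eqnarray*}
as graded groups. In genus zero the answers are direct sums of Tor groups over a divided power algebra (Theorem \ref{thm:integral}), and we evaluate these in every characteristic (Theorem \ref{thm:modp}). Cyclic groups of every order occur, whereas the homology of $\Hol^n_d(\bP^1)$ has no element of order $p^2$. In genus $g\leq n$ the answer is an explicit generating function (Theorem \ref{thm:genus}).

We obtain these spaces from bundles of Stiefel manifolds or Grassmannians by removing the strata on which the linear series has base points. Fullness has two consequences. First, when $n\geq g$ no stratum involves a special divisor. Second, the Gysin maps between the strata can be determined completely. In genus zero, the normal Euler classes vanish for Stiefel manifolds and the Gysin maps have large kernels, while for Grassmannians the Gysin maps are injective. In both cases the complex which computes the cohomology splits into elementary pieces.

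The resolution by base divisors is a standard tool; versions of it appear in \cite{Va, KM, Pe, Ba, DT}. The operator $\theta\delta$ behind Section \ref{sec:genus} also governs the Betti numbers of configuration spaces of surfaces, computed by Drummond-Cole and Knudsen \cite{DK}.

\section{Notation, Definitions, and Statements of Results}

Throughout the paper we assume that
$$
n\geq \max(g,1).
$$
The coefficient ring $K$ is $\bZ$ or a field. We write $P_t(X;K)$ for the Poincar\'e polynomial when $K$ is a field, and $H^\BM_*$ for Borel-Moore homology.

\subsection{Full maps and base divisors}
Let $C=\Si-\{\infty\}$, and let $S_m=\Sym^m(C)$ be the space of effective divisors of degree $m$ on $C$. Given $Z\in S_m$, let
$$
E_Z=H^0(\Si,\cO(Z-\infty))
$$
be the space of meromorphic functions which vanish at $\infty$ and have poles bounded by $Z$. Define
\begin{eqnarray*}
W_m&=&\{(Z,q_1,\ldots,q_n)\mid Z\in S_m,\ q_1,\ldots,q_n\in E_Z \textup{ linearly independent}\},\\
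Y_m&=&\{(Z,U)\mid Z\in S_m,\ U\subset E_Z \textup{ a subspace of dimension } n\}.
\end{eqnarray*}

\begin{lm}[absence of special divisors]\label{lm:nonspecial}
If $m<g+n$, then $W_m$ and $Y_m$ are empty. If $m\geq g+n$, then the spaces $E_Z$ form a vector bundle $E_m\to S_m$ of rank $m-g$, and $W_m$, $Y_m$ are its bundles of $n$-frames and $n$-planes.
\end{lm}
\begin{proof}
We have $H^0(\cO(Z))=\bC\oplus E_Z$. A special line bundle has at most $g$ independent sections. So if $\dim E_Z\geq n\geq g$, then $\cO(Z)$ is nonspecial, and Riemann-Roch gives $m-g=\dim E_Z\geq n$. If $m\geq g+n$, then $\deg(Z-\infty)\geq 2g-1$, so $H^1(\cO(Z-\infty))=0$ for all $Z\in S_m$.
\end{proof}

Let $X$ stand for either $W$ or $Y$. If we add a divisor to $Z$ and keep the functions, we obtain finite morphisms
\begin{equation}\label{eqn:action}
S_j\times X_m\longrightarrow X_{j+m}.
\end{equation}
The \emph{base divisor} $\beta(x)$ of a point $x\in X_m$ is the largest divisor which can be subtracted from $Z$ so that the result still bounds the poles of the functions. Let $X_d^\circ\subset X_d$ be the open subset where $\beta=0$.

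The formula $f=[1:q_1:\cdots:q_n]$ identifies $W_d^\circ$ with $F^n_d(\Si)$. The map $(Z,U)\mapsto(\cO(Z),\bC\oplus U)$ sends $Y_d^\circ$ to $B^n_d(\Si)$. Its fiber over a linear series is the set of divisors of the series which avoid $\infty$, an affine space of dimension $n$. So this map is an affine bundle, and
\begin{equation}\label{eqn:models}
W_d^\circ\cong F^n_d(\Si),\qquad Y_d^\circ\simeq B^n_d(\Si).
\end{equation}

\subsection{The resolution by base divisors}
Given a sequence $J=(j_1,\ldots,j_e)$ of positive integers with $e\geq 0$ and sum $|J|\leq d$, let
$$
X_J=S_{j_1}\times\cdots\times S_{j_e}\times X_{d-|J|},
$$
and let $\mu_J:X_J\to X_d$ be the finite morphism given by \eqref{eqn:action}. For $1\leq i\leq e$, the $i$-th \emph{face map} of $X_J$ adds the $i$-th divisor to the next factor. Let
$$
\cA^e=\bigoplus_{J=(j_1,\ldots,j_e)}(\mu_J)_*K.
$$
The alternating sum of the pullbacks along the face maps makes $\cA$ a bounded complex of sheaves on $X_d$.

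\begin{lm}[bar resolution]\label{lm:bar}
$R\Gamma_c(X_d^\circ;K)\cong R\Gamma_c(X_d;\cA)$.
\end{lm}
\begin{proof}
Taking partial sums, we identify the points over $x\in X_d$ of the spaces $X_J$ of length $e$ with the chains of divisors $0<D_1<\cdots<D_e\leq\beta(x)$. The $i$-th face map omits $D_i$. So the stalk $\cA_x$ is the augmented cochain complex of the order complex of the poset $\{D\mid 0<D\leq\beta(x)\}$, shifted by one. If $\beta(x)\neq0$, the poset has a largest element and $\cA_x$ is acyclic. If $\beta(x)=0$, then $\cA_x=K$. Hence $\cA$ resolves the extension by zero of the constant sheaf on $X_d^\circ$.
\end{proof}

\subsection{Full maps from the Riemann sphere}
Let $\Gamma=\bigoplus_{m\geq0}K\gamma_m$ be the divided power algebra, where $\gamma_m$ has weight $m$ and $\gamma_j\gamma_m=\binom{j+m}{j}\gamma_{j+m}$. For $1\leq a\leq b\leq\infty$, let $\Gamma[a,b]$ be the $\Gamma$-module $\Gamma_{\geq a}/\Gamma_{>b}$.

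\begin{df}[Tor groups of an interval]\label{df:tor}
Let $T^d_e(a,b;K)$ be the weight $d$ part of $\Tor^\Gamma_e(K,\Gamma[a,b])$. It is the homology of the finite complex whose degree $e$ part has a basis of symbols $[j_1|\cdots|j_e]\,m$, where $j_i\geq1$, $a\leq m\leq b$, and $j_1+\cdots+j_e+m=d$. The boundary of such a symbol is
$$
\sum_{i=1}^{e-1}(-1)^i\binom{j_i+j_{i+1}}{j_i}[\cdots|j_i+j_{i+1}|\cdots]\,m
+(-1)^e\binom{j_e+m}{j_e}[j_1|\cdots|j_{e-1}]\,(j_e+m),
$$
where the last term is omitted if $j_e+m>b$. We set $T^d_e=0$ for $e<0$.
\end{df}

We say a subset $I\subset\{1,\ldots,d\}$ is \emph{admissible} if it is empty or $\max I-\min I<n$. For an admissible $I$, define
$$
a(I)=\max(I\cup\{n\}),\qquad b(I)=\min I+n-1,\qquad w(I)=\sum_{s\in I}(2s-1),
$$
with $b(\emptyset)=\infty$.

In Section \ref{sec:towers}, we prove the following.

\begin{thm}[integral cohomology, genus zero case]\label{thm:integral}
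Let $d\geq n\geq1$. Then
\begin{eqnarray}
H^i(F^n_d(\bP^1);K)&\cong&\bigoplus_{I}T^d_{2nd-n^2-w(I)-i}\bigl(a(I),b(I);K\bigr),\label{eqn:F}\\
H^i(B^n_d(\bP^1);K)&\cong&\bigoplus_{\lambda}T^d_{2n(d-n)-2|\lambda|-i}\bigl(n+\lambda_1,\infty;K\bigr).\label{eqn:B}
\end{eqnarray}
Here $I$ runs over the admissible subsets, and $\lambda$ runs over the partitions with at most $n$ parts and largest part $\lambda_1\leq d-n$.
\end{thm}

The groups $T^d_e$ can be evaluated over any field. Given a prime $p$ and $i\geq0$, let
$$
\Phi_i=\prod_{l>i}\frac{1+ux^{p^l}}{1-u^2x^{p^l}}\in\bZ[u][[x]].
$$

\begin{df}[$p$-steps]
A \emph{$p$-step} is a triple $(m,m',\varphi)$ of one of the following two types, where $i\geq0$ and $m\geq0$ are integers:
\begin{enumerate}
\item[(I)] $m'=m+p^i$ and $\varphi=x^{m+p^i}\Phi_i$, where $p^i\mid m$ and $p^{i+1}\nmid m'$;
\item[(II)] $m'=m+(p-1)p^i$ and $\varphi=ux^{m+p^{i+1}}\Phi_i$, where $p^{i+1}\mid m$.
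\end{enumerate}
\end{df}

We derive the next theorem and its corollary in Section \ref{sec:modp}.

\begin{thm}[mod $p$ Poincar\'e polynomials, genus zero case]\label{thm:modp}
For $1\leq a\leq b\leq\infty$, let
\begin{equation}\label{eqn:Psi}
\Psi_{a,b}(x,u)=\sum_{m<a\leq m'\leq b}\varphi\ +\ u\sum_{a\leq m\leq b<m'}\varphi,
\end{equation}
where both sums run over $p$-steps $(m,m',\varphi)$. Then $\dim T^d_e(a,b;\bF_p)$ is the coefficient of $x^du^e$ in $\Psi_{a,b}$. Therefore, writing $[x^d]$ for the coefficient of $x^d$, we have
\begin{eqnarray*}
P_t(F^n_d(\bP^1);\bF_p)&=&\sum_I t^{2nd-n^2-w(I)}\,[x^d]\,\Psi_{a(I),b(I)}(x,t^{-1}),\\
P_t(B^n_d(\bP^1);\bF_p)&=&\sum_\lambda t^{2n(d-n)-2|\lambda|}\,[x^d]\,\Psi_{n+\lambda_1,\infty}(x,t^{-1}).
\end{eqnarray*}
\end{thm}

\begin{cor}\label{cor:top}
Let $d>n$.
\begin{enumerate}
\item[(i)] $\displaystyle P_t(F^n_d(\bP^1);\bQ)=(1+t^{2n-1})\prod_{s=d-n+1}^{d-1}(1+t^{2s-1})$.
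\item[(ii)] $H^i(F^n_d(\bP^1);\bZ)=0$ for $i>2nd-n^2$. For $i=2nd-n^2$, this group is cyclic of order $\gcd\{\binom dj\mid 1\leq j\leq d-n\}$.
\end{enumerate}
\end{cor}

In particular, the cohomology of $F^n_{n+1}(\bP^1)$ contains $\bZ/(n+1)$. By contrast, all $p$-primary torsion in the homology of $\Hol^n_d(\bP^1)$ has order $p$, by \cite{CCMM} and \cite{Co}.

\begin{ex}
For plane rational cubics, \eqref{eqn:F} shows that the nonzero integral cohomology groups of $F^2_3(\bP^1)$ are
$$
H^0=\bZ,\quad H^3=\bZ^2,\quad H^5=\bZ/3,\quad H^6=\bZ,\quad H^8=\bZ/3.
$$
By \eqref{eqn:B}, those of $B^2_3(\bP^1)$ are $H^0=H^2=\bZ$ and $H^4=\bZ/3$. The latter agree with the description of $B^2_3(\bP^1)$ as the complement of a twisted cubic in $\bP^3$.
\end{ex}

\subsection{Linear series on a curve of arbitrary genus}
For $j\geq0$ and $1\leq s\leq 2g$, let
$$
z_{j,s}=\binom{2g+j}{s+j}\binom{s+j-1}{j},
$$
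and let $z_{j,s}=0$ for all other values of $s$. Define three power series
\begin{eqnarray*}
Z&=&\sum_{j\geq0}\ \sum_{s} z_{j,s}\,t^{2nj+s}x^j,\\
Z^+&=&\sum_{j\geq0}\ \sum_{s\leq g+1}(z_{j,s}-z_{j,s-2})\,t^{2nj+s}x^j,\\
Z^-&=&\sum_{j\geq0}\ \sum_{s\geq g}(z_{j,s}-z_{j,s+2})\,t^{2nj+s}x^j.
\end{eqnarray*}
By Lemma \ref{lm:nonspecial}, $B^n_d(\Si)$ is empty when $d<g+n$. We derive the following result and its corollary in Section \ref{sec:genus}.

\begin{thm}[rational Poincar\'e polynomials, arbitrary genus]\label{thm:genus}
Let $\Si$ be any compact connected Riemann surface of genus $g$, and let $n\geq\max(g,1)$. Then
\begin{equation}\label{eqn:genus}
\begin{aligned}
&\sum_{N\geq0}P_t\bigl(B^n_{g+n+N}(\Si);\bQ\bigr)\,x^N\\
&\qquad=\frac{1}{\prod_{l=0}^{n-2}(1-t^{2l}x)}
\left(Z+\frac{1+t^{2n-2}x\,Z^++t^{2n-1}x\,Z^-}{1-t^{2n-2}x}\right).
\end{aligned}
\end{equation}
In particular, the Betti numbers of $B^n_d(\Si)$ do not depend on the complex structure of $\Si$.
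\end{thm}

\begin{cor}[sharp stable range]\label{cor:stable}
Let $n\geq\max(g,2)$ and $d\geq g+n$. Then $b_i(B^n_d(\Si))\leq b_i(B^n_{d+1}(\Si))$ for all $i$. Equality holds for $i\leq2(d-g-n)+1$, and fails for $i=2(d-g-n)+2$.
\end{cor}

\begin{ex}
For $g=1$, $n=2$, $d=4$, formula \eqref{eqn:genus} gives $(1+t)^2(1+t^2+2t^4)$. The two factors are the Poincar\'e polynomials of $\mathrm{Pic}^4(\Si)$ and of the complement of an elliptic quartic in $\bP^3$, which are the base and the fiber of $B^2_4(\Si)\to\mathrm{Pic}^4(\Si)$. For $g=2$, $n=2$, $d=5$, it gives
$$
1+4t+7t^2+8t^3+7t^4+15t^5+24t^6+16t^7+4t^8.
$$
\end{ex}

\begin{rem}
Some hypothesis such as $n\geq g$ is needed for the answer to be independent of $\Si$. For instance, when $g\geq3$ the variety $B^1_2(\Si)$ is a point if $\Si$ is hyperelliptic and is empty otherwise. We do not treat the case $n<g$, and in positive genus we compute only the rational cohomology of $B^n_d(\Si)$, not that of $F^n_d(\Si)$.
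\end{rem}

\section{Gysin Maps}

\subsection{Straightening the action in genus zero}
Let $\Si=\bP^1$ and $C=\bC$. We identify $S_m\cong\bC^m$ with the space of monic polynomials $P(z)$ of degree $m$. Multiplication by $P$ identifies $E_P$ with the space $\bC[z]_{<m}$ of polynomials of degree less than $m$. Therefore
$$
X_m=S_m\times V_m,
$$
where $V_m$ is the manifold of $n$-frames in $\bC[z]_{<m}$ if $X=W$, and of $n$-planes if $X=Y$. The map \eqref{eqn:action} becomes $(D,P,v)\mapsto(DP,Dv)$. We regard $V_{m-1}$ as a closed submanifold of $V_m$ by means of multiplication by $z$.

By a \emph{tower} we mean a diagram $L=(L_d\to L_{d-1}\to\cdots\to L_0)$ of $K$-modules or of complexes of $K$-modules. Let
$$
\nu_J:S_{j_1}\times\cdots\times S_{j_e}\times S_{d-|J|}\longrightarrow S_d
$$
be the product map. Given a tower $L$, let $\cB(L)$ be the total complex of sheaves on $S_d$ whose $e$-th term is
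$$
\bigoplus_{J=(j_1,\ldots,j_e)}(\nu_J)_*K\otimes L_{d-|J|}.
$$
The differential is defined as for $\cA$, with the pullback along the last face tensored with the appropriate map of the tower. The stalks of $(\nu_J)_*K$ are free of finite rank, so $\cB$ is additive and preserves quasi-isomorphisms.

\begin{lm}[straightening]\label{lm:straight}
Let $L$ be the tower $L_m=R\Gamma_c(V_m;K)$ with the restriction maps. Then $R\Gamma_c(X_d^\circ;K)\cong R\Gamma_c(S_d;\cB(L))$.
\end{lm}
\begin{proof}
Given $\tau\in\bC$ and $D=\prod(z-\zeta_i)$, let $D^\tau=\prod(z-\tau\zeta_i)$. Then $(DD')^\tau=D^\tau (D')^\tau$, so the formula
$$
D\cdot(\tau,P,v)=(\tau,DP,D^\tau v)
$$
defines an associative action of $\coprod_j S_j$ on $\coprod_m\bC\times X_m$. The resulting maps $\bC\times X_J\to\bC\times X_d$ are finite. Indeed, a convergent sequence in the target bounds $\tau$ and the roots of all the monic factors, and divisibility by a monic polynomial is a closed condition. Repeating the construction of $\cA$ with these maps, we get a complex $\tilde\cA$ on $\bC\times X_d$.

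Let $\pi:\bC\times X_d\to\bC$ be the projection. Each $R\pi_!\tilde\cA^e$ is a constant complex, because $\bC\times X_J\to\bC$ is a trivial bundle. Hence the cohomology sheaves of $R\pi_!\tilde\cA$ are locally constant, and its stalks at $\tau=1$ and $\tau=0$ are quasi-isomorphic. By Lemma \ref{lm:bar}, the stalk at $\tau=1$ is $R\Gamma_c(X_d^\circ;K)$.

At $\tau=0$ we have $D^0=z^{\deg D}$. So the summand of $\tilde\cA|_{\tau=0}$ indexed by $J$ is the external product
$$
(\nu_J)_*K\boxtimes K_{V_{d-|J|}}
$$
on $S_d\times V_d$, and the differential acts on the second factor by restriction. Replace the sheaves $K_{V_m}$ on $V_d$ by their Godement resolutions, which are functorial, and push forward to $S_d$ with compact supports. The result is $\cB(L)$.
\end{proof}

\subsection{Stiefel manifolds and Grassmannians}\label{sec:towers}
Let $K[a,b]$ be the tower which is $K$ for $a\leq m\leq b$ and zero otherwise, with identity maps between its nonzero terms.

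\begin{lm}[splitting of the tower]\label{lm:split}
In the derived category of towers,
\begin{eqnarray*}
L&\cong&\bigoplus_I K[a(I),b(I)]\,[-n^2-w(I)]\qquad\textup{if }X=W,\\
L&\cong&\bigoplus_\lambda K[n+\lambda_1,\infty]\,[-2|\lambda|]\qquad\qquad\ \textup{if }X=Y,
\end{eqnarray*}
where $I$ and $\lambda$ are as in Theorem \ref{thm:integral}.
\end{lm}
\begin{proof}
The towers $K[0,b]$ are projective, and $K[a,b]$ is the cokernel of the injection $K[0,a-1]\to K[0,b]$. So $K[a,b]$ has projective dimension at most $1$. A complex with bounded cohomology, whose cohomology objects have projective dimension at most $1$, is isomorphic to the sum of its shifted cohomology objects. It therefore suffices to compute the tower $H^*_c(V_m;K)$. This vanishes for $m<n$.

Let $X=W$. Give $\bC[z]$ the Hermitian metric for which the monomials are orthonormal. Polar decomposition gives $V_m\cong V'_m\times\bR^{n^2}$, where $V'_m=U(m)/U(m-n)$ is the manifold of orthonormal frames. This is compatible with the inclusions $V_{m-1}\subset V_m$. Recall from \cite{Bo} that $H^*(U(m))$ is an exterior algebra on classes $y_1,\ldots,y_m$, with $y_s$ of degree $2s-1$, and that $H^*(V'_m)$ is the subalgebra generated by $y_{m-n+1},\ldots,y_m$. Restriction to $U(m-1)$ preserves $y_s$ for $s<m$ and kills $y_m$.

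The monomial $y_I=\prod_{s\in I}y_s$ thus belongs to the basis of $H^*(V'_m)$ if and only if $m\geq n$ and $I\subset\{m-n+1,\ldots,m\}$, that is, if and only if $a(I)\leq m\leq b(I)$. It restricts to $y_I$ when $m>a(I)$, and to zero when $m=a(I)$. It has degree $n^2+w(I)$ in $H^*_c(V_m)$.

Let $X=Y$. The Schubert class of $\lambda$ belongs to the basis of $H^*(V_m)$ if and only if $m\geq n+\lambda_1$. It restricts to the Schubert class of $\lambda$ when $m>n+\lambda_1$, and to zero when $m=n+\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Lemma \ref{lm:straight} and Lemma \ref{lm:split}, $R\Gamma_c(X_d^\circ;K)$ is a direct sum of shifts of the complexes $R\Gamma_c(S_d;\cB(K[a,b]))$.

The source of each $\nu_J$ is $\bC^d$, so $H^*_c(S_d;(\nu_J)_*K)$ is a copy of $K$ in degree $2d$. The hypercohomology spectral sequence of $\cB(K[a,b])$ therefore has a single row. The product map $S_j\times S_m\to S_{j+m}$ is proper of degree $\binom{j+m}{j}$, so this row is the $K$-dual of the complex in Definition \ref{df:tor}. Since a complex of $K$-modules is determined up to quasi-isomorphism by its cohomology, $R\Gamma_c(S_d;\cB(K[a,b]))$ is isomorphic to this dual complex shifted by $2d$.

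Dualizing, we see that a summand $K[a,b][-k]$ of $L$ contributes $T^d_e(a,b;K)$ to $H^\BM_{2d+k+e}(X_d^\circ;K)$. The complex manifolds $W_d^\circ$ and $Y_d^\circ$ have real dimensions $2d+2nd$ and $2d+2n(d-n)$. Poincar\'e duality and \eqref{eqn:models} now give \eqref{eqn:F} and \eqref{eqn:B}.
\end{proof}

\subsection{Adding a base point in arbitrary genus}\label{sec:operators}
We return to a surface of genus $g\leq n$, and use rational coefficients. Let $H=H^1(C)=H^1(\Si)$, with symplectic basis $\alpha_1,\alpha'_1,\ldots,\alpha_g,\alpha'_g$. Let
$$
\Lambda=\textstyle\bigwedge^*H,\qquad \theta=\sum_{k=1}^g\alpha_k\alpha'_k\in\Lambda^2.
$$
Since $H^2(C)=0$, the ring $H^*(S_m)=(H^*(C)^{\otimes m})^{\mathfrak S_m}$ is isomorphic to $\Lambda$ for $m\geq2g$ (cf.\ \cite{Ma}). Here $\alpha\in H$ corresponds to $\sum_i\alpha^{(i)}$, where $\alpha^{(i)}$ is the pullback from the $i$-th factor of $C^m$.

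Let $\cU$ be the tautological bundle on $Y_m$, and let $c_l=c_l(\cU^\vee)$. The monomials in $c_1,\ldots,c_n$ with at most $k$ factors form a basis of the cohomology of the Grassmannian of $n$-planes in $\bC^{n+k}$. By the Leray-Hirsch theorem, the monomials with at most $m-g-n$ factors form a $\Lambda$-basis of $H^*(Y_m)$. We pad them with a variable $c_0$, which represents the class $1$. Thus, as $\Lambda$-modules,
\begin{equation}\label{eqn:M}
H^*(Y_m)=\Lambda\otimes R_{m-g-n},\qquad R=\bQ[c_0,c_1,\ldots,c_n],
\end{equation}
where $R_k$ is spanned by the monomials with exactly $k$ factors.

For $m>g+n$, let $\mu:C\times Y_{m-1}\to Y_m$ be the map \eqref{eqn:action}. Given $\alpha\in H^*(C)$, define
$$
G_\alpha:H^*(Y_{m-1})\to H^*(Y_m),\qquad G_\alpha(h)=\mu_*(\alpha\times h).
$$

\begin{lm}[Gysin operators]\label{lm:gysin}
There is a constant $\kappa=\pm2$ such that, for $f\in\Lambda^s$ and $\phi\in R_{m-1-g-n}$,
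\begin{eqnarray}
G_\alpha(f\otimes\phi)&=&\alpha f\otimes c_n\phi\qquad(\alpha\in H),\label{eqn:Ga}\\
G_1(f\otimes\phi)&=&(m-s)f\otimes c_n\phi+\kappa\,\theta f\otimes c_{n-1}\phi.\label{eqn:Gone}
\end{eqnarray}
\end{lm}
\begin{proof}
Let $\rho:C\times S_{m-1}\to S_m$ be the addition map. The pullback of $\rho_*(h)$ to $C^m$ is the sum of the $m$ classes obtained from $h$ by placing the distinguished factor $C$ in each of the $m$ positions. A product of $s$ elements of $H$ in $\Lambda$ is a sum of terms, each involving $s$ distinct factors of $C^m$. Hence
\begin{equation}\label{eqn:transfer}
\rho_*(1\times f)=(m-s)f,\qquad\rho_*(\alpha\times f)=\alpha f\quad(\alpha\in H).
\end{equation}

Let $Y'\to C\times S_{m-1}$ be the bundle of $n$-planes in $\rho^*E_m$. Then $\mu$ is the composition of a closed embedding $\iota:C\times Y_{m-1}\to Y'$ and the base change $Y'\to Y_m$ of $\rho$. Both maps preserve $\cU$. Since $m-1\geq2g$, there is an exact sequence of vector bundles
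$$
0\to E_{m-1}\to\rho^*E_m\to\cL\to0
$$
on $C\times S_{m-1}$, where the fiber of $\cL$ at $(z,Z)$ is $\cO(z+Z-\infty)|_z$. So the image of $\iota$ is the zero locus of a transverse section of $\cU^\vee\otimes\cL$.

The line bundle $\cL$ is the line bundle of the universal divisor in $C\times S_{m-1}$, tensored with a line bundle on $C$. Since $H^2(C)=0$, the K\"unneth decomposition of the diagonal gives
$$
\eta:=c_1(\cL)=\pm\sum_{k=1}^g(\alpha_k\times\alpha'_k-\alpha'_k\times\alpha_k).
$$
We have $\eta^2=0$, and $\eta\cdot(\alpha\times1)=0$ for $\alpha\in H$. The Euler class of $\cU^\vee\otimes\cL$ is therefore $c_n+\eta c_{n-1}$. By base change and the projection formula, for every $\alpha\in H^*(C)$,
$$
G_\alpha(f\otimes\phi)=\rho_*(\alpha\times f)\,c_n\phi+\rho_*\bigl(\eta\cdot(\alpha\times f)\bigr)\,c_{n-1}\phi.
$$
By \eqref{eqn:transfer}, $\rho_*(\eta\cdot(1\times f))=\pm2\theta f$. The monomials in $c_n\phi$ and $c_{n-1}\phi$ belong to the basis of $R_{m-g-n}$, and the lemma follows.
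\end{proof}

\section{Poincar\'e Series}

\subsection{Genus zero case}\label{sec:modp}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
Over $\bF_p$, the algebra $\Gamma$ is the tensor product, over $i\geq0$, of the algebras $\bF_p[\gamma]/(\gamma^p)$ with $\gamma=\gamma_{p^i}$. Let $Q^{(i)}$ be the periodic free resolution of $\bF_p$ over the $i$-th factor. It has a generator $\epsilon_e$ in each degree $e\geq0$. The generators $\epsilon_{2k}$ and $\epsilon_{2k+1}$ have weights $kp^{i+1}$ and $kp^{i+1}+p^i$, and
$$
\partial\epsilon_{2k+1}=\gamma\,\epsilon_{2k},\qquad\partial\epsilon_{2k+2}=\gamma^{p-1}\epsilon_{2k+1}.
$$
Then $Q=\bigotimes_iQ^{(i)}$ is a free resolution of $\bF_p$ over $\Gamma$.

Define the \emph{level} of a monomial in $Q$ to be the weight of its coefficient in $\Gamma$, and let $Q_{\geq m}$ be the subcomplex spanned by the monomials of level at least $m$. Then
$$
Q\otimes_\Gamma\Gamma[a,b]=Q_{\geq a}/Q_{\geq b+1}.
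$$
We will decompose the filtered complex $Q$ into complexes of dimension two.

The complex $Q^{(i)}$ is the direct sum of $\bF_p\epsilon_0$ and of the following pairs, where $k\geq0$:
\begin{enumerate}
\item[(I)] $\gamma^c\epsilon_{2k+1}\mapsto\gamma^{c+1}\epsilon_{2k}$ for $0\leq c\leq p-2$, which raises the level by $p^i$;
\item[(II)] $\epsilon_{2k+2}\mapsto\gamma^{p-1}\epsilon_{2k+1}$, which raises the level by $(p-1)p^i$.
\end{enumerate}
Let $\bar Q^{(i)}$ be the sum of these pairs, and let $Q^{(>i)}=\bigotimes_{l>i}Q^{(l)}$. Then
$$
Q=\bF_p\oplus\bigoplus_{i\geq0}\bar Q^{(i)}\otimes Q^{(>i)}.
$$

Let $v\mapsto\partial v$ be a pair in $\bar Q^{(i)}$, and let $v'$ be a monomial in $Q^{(>i)}$. The differential of $Q^{(>i)}$ raises the level by at least $p^{i+1}$, which exceeds $(p-1)p^i$. Hence
$$
\partial(v\otimes v')=\partial v\otimes v'+(\textup{terms of higher level}).
$$
So the elements $v\otimes v'$ and $\partial(v\otimes v')$, together with $1$, form a basis of $Q$ adapted to the filtration.

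We count these new pairs by the levels $m$, $m'$ of their source and target. We record the weight with the variable $x$, and the degree of the target with the variable $u$. Every multiple of $p^{i+1}$ is the weight of exactly one monomial in $\bigotimes_{l>i}\bF_p[\gamma_{p^l}]/(\gamma_{p^l}^p)$. So for a given $i$ and a given type, the possible $(m,m')$ are those of the $p$-steps of that type. The free generators of $Q^{(>i)}$, together with the parameter $k$, are counted by
$$
\frac{1}{1-u^2x^{p^{i+1}}}\prod_{l>i}\frac{1+ux^{p^l}}{1-u^2x^{p^{l+1}}}=\Phi_i.
$$
The remaining factor is $x^{m+p^i}$ in type (I), and $ux^{m+p^{i+1}}$ in type (II). Thus each $p$-step $(m,m',\varphi)$ accounts for a family of pairs with generating function $\varphi$.

A pair contributes to the homology of $Q_{\geq a}/Q_{\geq b+1}$ if and only if exactly one of its two levels lies in $[a,b]$. It contributes its target if $m<a\leq m'\leq b$, and its source if $a\leq m\leq b<m'$. The element $1$ has level $0<a$. This proves that \eqref{eqn:Psi} is the generating function of the groups $T^d_e(a,b;\bF_p)$. The two Poincar\'e polynomials follow from Theorem \ref{thm:integral}.
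\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Over $\bQ$, $\Gamma$ is a polynomial ring on $\gamma_1$. So $\Tor^\Gamma(\bQ,\Gamma[a,b])$ consists of a class of degree $0$ and weight $a$ and, if $b<\infty$, a class of degree $1$ and weight $b+1$. Therefore the sets $I$ which contribute to \eqref{eqn:F} are
$$
I=I'\cup\{d\}\quad\textup{and}\quad I=I'\cup\{d-n\},\qquad I'\subset\{d-n+1,\ldots,d-1\}.
$$
If $I''$ is the complement of $I'$ in $\{d-n+1,\ldots,d-1\}$, they contribute in degrees $w(I'')$ and $w(I'')+2n-1$, respectively. This proves (i).

In \eqref{eqn:F} there is no summand with $i>2nd-n^2$, and the only summand with $i=2nd-n^2$ is $T^d_0(n,\infty;\bZ)$. This is the quotient of $\bZ\gamma_d$ by the elements $\gamma_j\gamma_{d-j}$ with $1\leq j\leq d-n$, which proves (ii).
\end{proof}

\subsection{Arbitrary genus case}\label{sec:genus}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
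We use rational coefficients and the notation of Section \ref{sec:operators}. By Lemma \ref{lm:bar}, there is a spectral sequence
$$
E_1^{e,q}=\bigoplus_{J=(j_1,\ldots,j_e)}H^q_c(Y_J)\ \Longrightarrow\ H^{e+q}_c(Y_d^\circ).
$$
It comes from a diagram of varieties and proper morphisms, so it is a spectral sequence of mixed Hodge structures \cite{De}. Since $C$ has only one puncture, $H^q_c(C)$ is pure of weight $q$. The same then holds for the symmetric products $S_j$, for the Grassmann bundles $Y_m$, and for the products $Y_J$. So the spectral sequence degenerates at $E_2$.

The dual of $E_1$ is the weight $d$ part of the normalized bar complex of the algebra $\cH=\bigoplus_jH^\BM_*(S_j)$ with coefficients in the module $M=\bigoplus_mH^\BM_*(Y_m)$. Hence $H^\BM_*(Y_d^\circ)$ is isomorphic to the weight $d$ part of $\Tor^\cH(\bQ,M)$. Since $S_j=C^j/\mathfrak S_j$, the algebra $\cH$ is the free graded commutative algebra on $H^\BM_*(C)$, and this Tor is computed by a Koszul complex.

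We apply Poincar\'e duality to $C$, to the $Y_m$, and to $Y_d^\circ$. By \eqref{eqn:models} and \eqref{eqn:M}, $\bigoplus_dH^*(B^n_d(\Si))$ is the cohomology of the Koszul complex
\begin{equation}\label{eqn:koszul}
(\bQ\oplus\bQ\epsilon)\otimes\Sym(H)\otimes\Lambda\otimes R,
\end{equation}
in which $\epsilon$ corresponds to the operator $G_1$, and $\alpha\in H\subset\Sym(H)$ corresponds to $G_\alpha$. Since $\dim_\bC Y_m-\dim_\bC Y_{m-1}=n+1$, the generators have the following cohomological degrees and weights, where the weight now records $N=d-g-n$:
$$
\begin{array}{c|cccc}
&\epsilon&H\subset\Sym(H)&H\subset\Lambda&c_l\\ \hline
\textup{degree}&2n-1&2n&1&2l\\
\textup{weight}&1&1&0&1
\end{array}
$$

Let $\Omega=\Sym(H)\otimes\Lambda$ be the algebra of polynomial differential forms, and let
$$
\delta:\Sym^{j+1}(H)\otimes\Lambda^{s-1}\to\Sym^j(H)\otimes\Lambda^s
$$
be the exterior derivative. By \eqref{eqn:Ga}, the complex \eqref{eqn:koszul} is the mapping cone of $G_1$ acting on $(\Omega\otimes R,\ \delta\otimes c_n)$.

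Let $\Omega_0=\delta\Omega$, and let $\Omega_0^{j,s}$ be its part in $\Sym^j(H)\otimes\Lambda^s$. This is the Schur module of $H$ for the hook $(j+1,1^{s-1})$, and has dimension $z_{j,s}$ (see \cite{BE}). By the Poincar\'e lemma, $\ker\delta=\bQ\oplus\Omega_0$. Multiplication by $c_n$ is injective on $R$, so
\begin{equation}\label{eqn:first}
H^*(\Omega\otimes R,\ \delta\otimes c_n)=R\ \oplus\ (\Omega_0\otimes\bar R),\qquad\bar R=R/(c_n).
\end{equation}

We now compute the action of $G_1$ on \eqref{eqn:first} from \eqref{eqn:Gone}. Multiplication by $\theta$ commutes with $\delta$, and $\theta\in\Omega_0$. So $G_1$ preserves $\Omega_0\otimes\bar R$, and acts there as $\kappa\,\theta\otimes c_{n-1}$. On the quotient $R$, it acts in each weight as a positive multiple of $c_n$; this map is injective with cokernel $\bar R$. By the snake lemma, the cohomology of \eqref{eqn:koszul} is isomorphic, as a bigraded vector space, to
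$$
\bar R\ \oplus\ \mathrm{Coker}(\theta\otimes c_{n-1})\ \oplus\ \epsilon\cdot\mathrm{Ker}(\theta\otimes c_{n-1}),
$$
where the kernel and cokernel are taken on $\Omega_0\otimes\bar R$. Write $\bar R=R'[c_{n-1}]$ with $R'=\bQ[c_0,\ldots,c_{n-2}]$. Then the cohomology is the tensor product of $R'$ with
\begin{equation}\label{eqn:pieces}
\Omega_0\ \oplus\ \bQ[c_{n-1}]\otimes\Bigl(\bQ\ \oplus\ c_{n-1}\cdot(\Omega_0/\theta\Omega_0)\ \oplus\ \epsilon\cdot\mathrm{Ker}(\theta|_{\Omega_0})\Bigr).
\end{equation}

It remains to find the rank of $\theta:\Omega_0^{j,s}\to\Omega_0^{j,s+2}$. By the Lefschetz decomposition of $\Lambda$, the map $\theta:\Lambda^s\to\Lambda^{s+2}$ is injective for $s\leq g-1$ and surjective for $s\geq g-1$. Since $\Omega_0^{j,s}\subset\Sym^j(H)\otimes\Lambda^s$, our map is injective for $s\leq g-1$. Since $\Omega_0^{j,s+2}=\delta(\Sym^{j+1}(H)\otimes\Lambda^{s+1})$, and $\Lambda^{s+1}=\theta\Lambda^{s-1}$ for $s\geq g$, our map is surjective for $s\geq g$.

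Therefore the generating functions of $\Omega_0$, $\Omega_0/\theta\Omega_0$ and $\mathrm{Ker}(\theta|_{\Omega_0})$ are $Z$, $Z^+$ and $Z^-$, respectively. The generating function of $R'$ is $\prod_{l=0}^{n-2}(1-t^{2l}x)^{-1}$. Substituting these in \eqref{eqn:pieces}, we obtain \eqref{eqn:genus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $N=d-g-n$. The difference
$$
P_t(B^n_{d+1}(\Si);\bQ)-P_t(B^n_d(\Si);\bQ)
$$
is the coefficient of $x^{N+1}$ in the product of $1-x$ with \eqref{eqn:genus}. Since $n\geq2$, this product is the generating function of the tensor product of \eqref{eqn:pieces} with $\bQ[c_1,\ldots,c_{n-2}]$, so its coefficients are nonnegative. Every generator other than $c_0$ has degree at least twice its weight, so the difference has no terms of degree less than $2N+2$. The class $c_1^{N+1}$ contributes in degree $2N+2$.
\end{proof}

\end{document}
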